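\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ph}{\varphi}
\newcommand{\bD}{\overline{D}}
\newcommand{\bM}{\overline{M}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\coker}{coker}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Cohomology of Artin groups of type $B_n$]
{The two-parameter cohomology of Artin groups of type $B_n$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Callegaro, Moroni and Salvetti
describing the cohomology of the Artin group of type $B_n$ with
coefficients in $\Q[q^{\pm1},t^{\pm1}]$, including its full module
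structure. The cohomology is a Tor module over the algebra of
$q$-divided powers. Modulo its generator of weight one, this algebra
has a periodic resolution with one strand for each cyclotomic
polynomial, and the theorem reduces to finding the kernel and cokernel
of a map between two cyclic modules. No spectral sequence and no
previous cohomology computation is used.
\end{abstract}

\maketitle

\section{Introduction}

The rank one local systems on the Artin group $G_{B_n}$ depend on two
parameters. Put $R=\Q[q^{\pm1},t^{\pm1}]$, and write $R_{q,t}$ for $R$
with the standard generators $g_1,\dots,g_{n-1}$ acting as $-q$ and
$g_n$ acting as $-t$. The $R$-modules $H^i(G_{B_n},R_{q,t})$ were
determined by Callegaro, Moroni and Salvetti. The purpose of this note
is to give a simpler proof of their result.

With $\ph_d=\ph_d(q)$ the $d$-th cyclotomic polynomial, set
$$
\{d\}_k=R/(\ph_d,\,1+tq^k)\quad(d\geq2),\qquad
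\{1\}_k=R/(1+tq^k).
$$
Throughout the paper the index $d$ ranges over the integers $\geq2$.

\begin{teo}[{\cite[Theorem 1.1]{CMS}}]\label{t:main}
For $n\geq1$ there are isomorphisms of $R$-modules
$$
H^i(G_{B_n},R_{q,t})\cong
\begin{cases}
\displaystyle\{1\}_{n-1}\oplus\bigoplus_{d\mid n}\ \bigoplus_{k=0}^{d-2}\{d\}_k
  &\text{if } i=n,\\[4mm]
\displaystyle\bigoplus_{d\mid n,\ d\leq\frac{n}{j+1}}\ \bigoplus_{k=0}^{d-2}\{d\}_k
  &\text{if } i=n-2j,\ j\geq1,\\[4mm]
\displaystyle\bigoplus_{d\nmid n,\ d\leq\frac{n}{j+1}}\{d\}_{n-1}
  &\text{if } i=n-2j-1,\ j\geq0,
\end{cases}
$$
and the cohomology vanishes for $i>n$.
\end{teo}

The proof in \cite{CMS} filters the Salvetti complex. It takes the
first page of the resulting spectral sequence, with explicit
generators, from the computation for braid groups in \cite{DPS}. It
then determines the higher differentials, and uses two lemmas on ideals
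generated by $(q,t)$-binomial coefficients to handle the last column.

We start from the same complex and need none of these steps. The
complex computes $\Tor^D(R,M)$, where $D$ is the algebra of $q$-divided
powers of a variable $x$ and $M$ is a torsion-free $D$-module. This Tor
does not change when $D$ and $M$ are reduced modulo $x$. The
homogeneous components then become $R/([m])$ and
$R/([m](1+tq^{m-1}))$, where $[m]=1+q+\dots+q^{m-1}$ is squarefree, and
the Chinese remainder theorem separates the cyclotomic polynomials from
one another. A single calculation (Lemma \ref{l:theta}) provides both a
free resolution of $R$ and the homology of that resolution with
coefficients in $M/xM$.

For braid groups, the (co)homology over $\Q[q^{\pm1}]$ was found in
\cite{Fr,Ma,DPS}. The idea of reading the complex as the bar complex of
$D$ is Markaryan's \cite{Ma}. It was developed by Callegaro \cite{Ca}
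and extended to quantum shuffle algebras by Ellenberg, Tran and
Westerland \cite{ETW}; Weinstein \cite{We} uses the case $q=-1$ to study
trivial integral coefficients. The work closest to ours in type $B_n$ is
Hoang's \cite{Ho}. It expresses the homology through a bimodule over a
quantum shuffle algebra, and computes it when the two parameters are
specialized in a field of characteristic zero. The one-parameter case
is treated by discrete Morse theory in \cite{PS}. Thus Section
\ref{s:prelim} is an adaptation of known material. The change of rings
in Lemma \ref{l:reduce} is standard, and so is the periodic resolution
attached to an exact pair of zero divisors (see \cite{HS}). Our
contribution is the observation that $D/xD$ contains one such pair for
each $d$, and that these pairs suffice to resolve $R$. We have not seen
this elsewhere; the computations in \cite{Ma,Ca} instead decompose $D$
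after specializing $q$ to a root of unity.

\section{Preliminary results}\label{s:prelim}

\subsection{$q$-analogs}
We use the notation
$$
[m]=\frac{q^m-1}{q-1},\qquad [m]!=[1]\cdots[m],\qquad
\qbin{m}{a}=\frac{[m]!}{[a]!\,[m-a]!},\qquad u_k=1+tq^k .
$$
In particular $[0]=0$ and $[0]!=1$. The $\ph_d$ are pairwise comaximal
prime elements of $R$, and $[m]=\prod_{d\mid m}\ph_d$ for $m\geq1$. In
the domain $R/(\ph_d)=\Q(\zeta_d)[t^{\pm1}]$, where $q=\zeta_d$ is a
primitive $d$-th root of unity, we have:
\begin{itemize}
\item[(a)] $[m]$ depends only on $m$ modulo $d$, and is a unit if
$d\nmid m$;
\item[(b)] $u_k$ depends only on $k$ modulo $d$, and
$u_0,\dots,u_{d-1}$ are nonzero and pairwise comaximal.
\end{itemize}

\subsection{The Salvetti complex}
Let $W$ be the Coxeter group of type $B_n$, with generators
$s_1,\dots,s_n$ numbered along the Coxeter graph so that $s_{n-1}s_n$
has order $4$. The Artin group $G_{B_n}$ has generators
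$g_1,\dots,g_n$, subject to the braid relations of $W$ only. Assign to
$w\in W$ the monomial obtained from a reduced word for $w$ by replacing
$s_1,\dots,s_{n-1}$ with $q$ and $s_n$ with $t$. For
$\Gamma\subset\{1,\dots,n\}$, let $W_\Gamma(q,t)$ be the sum of these
monomials over the subgroup generated by the $s_i$, $i\in\Gamma$.

Our only topological input is the following, which is also the starting
point of \cite{CMS}.

\begin{teo}[\cite{Sa,DS}]\label{t:salvetti}
$H^*(G_{B_n},R_{q,t})$ is the cohomology of the free $R$-module $C^*$
on the subsets $\Gamma\subset\{1,\dots,n\}$, graded by $|\Gamma|$, with
differential
$$
\delta\Gamma=\sum_{i\notin\Gamma}(-1)^{|\{h\in\Gamma\,:\,h<i\}|}\,
\frac{W_{\Gamma\cup\{i\}}(q,t)}{W_\Gamma(q,t)}\,(\Gamma\cup\{i\}).
$$
\end{teo}

The polynomials $W_\Gamma(q,t)$ are classical \cite{Mac}. They are
multiplicative over the connected components of $\Gamma$. A component
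with $a-1$ nodes that does not contain $n$ contributes $[a]!$, and a
component with $b$ nodes that contains $n$ contributes
$[b]!\,u_0\cdots u_{b-1}$. The second formula follows by induction: the
minimal coset representatives of $\langle s_2,\dots,s_b\rangle$ in type
$B_b$ are the $2b$ final segments of $s_1\cdots s_b\cdots s_1$, and
their monomials add up to $[b]u_{b-1}$.

\subsection{The bar complex}
In the polynomial ring $\Q(q,t)[x]$ put
$$
x_m=\frac{x^m}{[m]!},\qquad y_m=\frac{x^m}{[m]!\,u_0\cdots u_{m-1}},\qquad
D=\bigoplus_{m\geq0}Rx_m,\qquad M=\bigoplus_{m\geq0}Ry_m .
$$
Then $x_1=x$ and
\begin{equation}\label{e:mult}
x_ax_b=\qbin{a+b}{a}x_{a+b},\qquad
x_ay_b=\qbin{a+b}{a}u_b\cdots u_{a+b-1}\,y_{a+b}.
\end{equation}
So $D$ is a commutative graded $R$-algebra and $M$ is a graded
$D$-module. We call the degree in $x$ the \emph{weight}, and write
$N_m$ for the weight $m$ part of a graded module $N$. We view $R$ as
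the $D$-module $D/D_+$, where $D_+$ is the ideal of positive weight.

\begin{prop}\label{p:bar}
$H^{n-p}(G_{B_n},R_{q,t})\cong\Tor_p^D(R,M)_n$ for all $p$.
\end{prop}

\begin{proof}
As $D$ and $M$ are free over $R$, the right side is computed by the
weight $n$ part of the normalized bar complex
$D_+^{\otimes p}\otimes_RM$. Its differential is
$\sum_{r=1}^p(-1)^r\partial_r$, where $\partial_r$ multiplies the
$r$-th tensor factor by the next one.

Let $\Gamma$ have complement $i_1<\dots<i_p$. Put $i_0=0$,
$a_r=i_r-i_{r-1}$, $b=n-i_p$, and
$$
e_\Gamma=x_{a_1}\otimes\dots\otimes x_{a_p}\otimes y_b
=\frac{x^{a_1}\otimes\dots\otimes x^{a_p}\otimes x^b}{W_\Gamma(q,t)}.
$$
The $e_\Gamma$ form a basis of the weight $n$ part, and the second
expression shows that
$$
\partial_re_\Gamma=
\frac{W_{\Gamma\cup\{i_r\}}(q,t)}{W_\Gamma(q,t)}\,e_{\Gamma\cup\{i_r\}}.
$$
Exactly $i_r-r$ elements of $\Gamma$ are smaller than $i_r$. Hence
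$\Gamma\mapsto(-1)^{i_1+\dots+i_p}e_\Gamma$ is an isomorphism of
complexes from $C^{n-*}$ onto this part of the bar complex.
\end{proof}

\section{The cohomology of $G_{B_n}$}

\subsection{Proof of the Main Theorem}
Set $\bD=D/xD$ and $\bM=M/xM$. By \eqref{e:mult}, for $m\geq0$,
$$
\bD_m=R/([m])\cdot x_m,\qquad \bM_m=R/([m]u_{m-1})\cdot y_m .
$$

\begin{lem}\label{l:reduce}
$\Tor^D_p(R,M)\cong\Tor_p^{\bD}(R,\bM)$ as graded $R$-modules.
\end{lem}

\begin{proof}
Multiplication by $x$ is injective on $D$ and on $M$, so
$\Tor_p^D(\bD,M)=0$ for $p>0$. Therefore, if $P$ is a graded free
resolution of $M$ over $D$, then $P/xP$ is a graded free resolution of
$\bM$ over $\bD$. Since $x$ annihilates $R$, we have
$R\otimes_DP=R\otimes_{\bD}P/xP$.
\end{proof}

For an $R$-module $N$ let $T_d(N)=\{v\in N:\ph_dv=0\}$. If
$0\neq f\in R$, then $T_d(R/(f))$ is zero when $\ph_d\nmid f$, and
otherwise it is free over $R/(\ph_d)$ on the generator $f/\ph_d$. The
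Chinese remainder theorem gives
\begin{equation}\label{e:crt}
R/([m])=\bigoplus_dT_d\bigl(R/([m])\bigr)\qquad(m\geq1).
\end{equation}

Consider the element
$$
\xi_d=\frac{[d]}{\ph_d}\,x_d\in\bD_d .
$$
It satisfies $\ph_d\xi_d=0$. So, for a graded $\bD$-module $N$ and
$m\in\Z$, multiplication by $\xi_d$ induces a map
$$
\theta_{d,m}\colon N_{m-d}/\ph_dN_{m-d}\longrightarrow T_d(N_m).
$$

\begin{lem}\label{l:theta}
For $N=\bM$ the following hold.
\begin{itemize}
\item[(i)] If $m<d$, the source and target of $\theta_{d,m}$ are zero.
\item[(ii)] If $m>d$ and $d\nmid m$, then $\theta_{d,m}$ is surjective,
with kernel $\{d\}_{m-1}$.
\item[(iii)] If $m\geq d$ and $d\mid m$, then $\theta_{d,m}$ is
injective, with cokernel $\bigoplus_{k=0}^{d-2}\{d\}_k$.
\end{itemize}
For $N=\bD$, every $\theta_{d,m}$ is bijective.
\end{lem}

\begin{proof}
The target vanishes for $m\leq0$, because $\bM_0=R$. It also vanishes
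when $m>0$ and $d\nmid m$, because then $\ph_d\nmid[m]u_{m-1}$. The
source vanishes for $m<d$, which gives (i). In case (ii) the source is
$$
R/(\ph_d,\,[m-d]u_{m-d-1})=R/(\ph_d,u_{m-1})
$$
by (a) and (b), as required.

In case (iii) the source and target are free of rank one over
$R/(\ph_d)$, generated by $y_{m-d}$ and by
$z=\frac{[m]}{\ph_d}u_{m-1}y_m$ respectively. From \eqref{e:mult} and
$[d]\qbin{m}{d}=[m]\qbin{m-1}{d-1}$ we get
$$
\xi_d\,y_{m-d}=\qbin{m-1}{d-1}\,u_{m-d}\cdots u_{m-2}\;z .
$$
Modulo $\ph_d$, the coefficient
$\qbin{m-1}{d-1}=\prod_{i=1}^{d-1}[m-d+i]/[i]$ equals $1$ by (a). Thus
$\theta_{d,m}$ is multiplication by $u_0\cdots u_{d-2}$ on $R/(\ph_d)$,
and (iii) follows from (b) and the Chinese remainder theorem.

The calculation for $\bD$ is the same with every $u_k$ replaced by $1$.
The kernel in (ii) and the cokernel in (iii) then vanish.
\end{proof}

We write $\bD(-a)$ for the free $\bD$-module on one generator of weight
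$a$.

\begin{lem}\label{l:res}
The $\bD$-module $R$ has a graded free resolution
$$
\cdots\xrightarrow{\ \ph\ }F_3\xrightarrow{\ \xi\ }F_2
\xrightarrow{\ \ph\ }F_1\xrightarrow{\ \xi\ }F_0=\bD,\qquad
F_{2j-1}=F_{2j}=\bigoplus_d\bD(-jd)\quad(j\geq1).
$$
Here $\ph$ and $\xi$ multiply the $d$-th summand by $\ph_d$ and
$\xi_d$, and the last map is $(v_d)\mapsto\sum_d\xi_dv_d$.
\end{lem}

\begin{proof}
The last assertion of Lemma \ref{l:theta} says that the annihilator of
$\xi_d$ in $\bD$ is $\ph_d\bD$, and that the annihilator $T_d(\bD)$ of
$\ph_d$ is $\xi_d\bD$. Hence
$$
\cdots\xrightarrow{\ \xi_d\ }\bD(-d)\xrightarrow{\ \ph_d\ }\bD(-d)
\xrightarrow{\ \xi_d\ }T_d(\bD)\longrightarrow0
$$
is exact. Take the direct sum over $d$. By \eqref{e:crt},
$\bigoplus_dT_d(\bD)$ is the kernel of $\bD\to R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Tensor this resolution with $\bM$ and take the weight $n$ part. By
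Proposition \ref{p:bar} and Lemma \ref{l:reduce},
$H^{n-p}(G_{B_n},R_{q,t})$ is the $p$-th homology $H_p$ of
$$
\cdots\xrightarrow{\ \ph\ }\bigoplus_d\bM_{n-2d}
\xrightarrow{\ \xi\ }\bigoplus_d\bM_{n-d}
\xrightarrow{\ \ph\ }\bigoplus_d\bM_{n-d}
\xrightarrow{\ \xi\ }\bM_n .
$$
The last map sends its $d$-th summand into $T_d(\bM_n)$. Each
$T_d(\bM_n)$ is zero or generated by $\frac{[n]}{\ph_d}u_{n-1}y_n$, so
it lies in $u_{n-1}\bM_n\cong R/([n])$. By \eqref{e:crt},
\begin{equation}\label{e:top}
u_{n-1}\bM_n=\bigoplus_dT_d(\bM_n).
\end{equation}
In particular the images of the different summands are independent, so
the kernel of the last map can be taken one $d$ at a time. All the
other maps are diagonal in $d$. By the definition of $\theta_{d,m}$,
\begin{equation}\label{e:hom}
\begin{aligned}
H_{2j+1}&=\bigoplus_d\ker\theta_{d,n-jd}&&(j\geq0),\\
H_{2j}&=\bigoplus_d\coker\theta_{d,n-jd}&&(j\geq1).
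\end{aligned}
\end{equation}
By Lemma \ref{l:theta}, an index $d$ contributes only when
$n-jd\geq d$, that is, when $d\leq n/(j+1)$. It then contributes
$\{d\}_{n-jd-1}=\{d\}_{n-1}$ to $H_{2j+1}$ if $d\nmid n$, and
$\bigoplus_{k=0}^{d-2}\{d\}_k$ to $H_{2j}$ if $d\mid n$. This proves the
theorem for $i<n$.

Finally, \eqref{e:top} gives an exact sequence
$$
0\longrightarrow L\longrightarrow H_0\longrightarrow R/(u_{n-1})
\longrightarrow0,\qquad
L=\bigoplus_d\coker\theta_{d,n}\cong
\bigoplus_{d\mid n}\bigoplus_{k=0}^{d-2}\{d\}_k .
$$
For $d\mid n$ we have $u_{n-1}\equiv u_{d-1}$ modulo $\ph_d$, so
$u_{n-1}$ acts bijectively on $L$ by (b). It annihilates $H_0/L$. Hence
$H_0$ is the direct sum of $L$ and the kernel of $u_{n-1}$, and this
kernel is isomorphic to $R/(u_{n-1})=\{1\}_{n-1}$.
\end{proof}

\subsection{Other computations}
The result for braid groups \cite{Fr,Ma,DPS}, which is an input to
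\cite{CMS}, follows from the same resolution. Take $R=\Q[q^{\pm1}]$,
with all the standard generators of $\mathrm{Br}_n$ acting as $-q$, and
let $n\geq2$. The Salvetti complex now has basis the subsets of
$\{1,\dots,n-1\}$. The proofs of Proposition \ref{p:bar} and Lemma
\ref{l:reduce}, with $D_+$ in place of $M$, give
$$
H^{n-1-p}(\mathrm{Br}_n,R)\cong\Tor_p^{\bD}(R,N)_n,\qquad N=D_+/xD_+ .
$$
The module $N$ agrees with $\bD$ except that $N_0=0$ and $N_1=R$. So
$\theta_{d,m}$ is bijective with two exceptions: $\theta_{d,d}$ is the
map $0\to R/(\ph_d)$, and $\theta_{d,d+1}$ is the map
$R/(\ph_d)\to0$. Since $N_n=\bigoplus_dT_d(N_n)$, the formulas
\eqref{e:hom} hold for this module, now also for $H_0$. Therefore
$H^*(\mathrm{Br}_n,R)$ consists of one copy of $R/(\ph_d)$ in degree
$k(d-2)+1$ for each pair $d\geq2$, $k\geq1$ with $n\in\{kd,kd+1\}$.

\end{document}
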